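\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\frow}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Short proofs of homogeneity theorems]{Short proofs of the homogeneity
theorems of Geschke and Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geschke and Shelah proved that the clopen algebra of a Boolean space $X$ is
homogeneous provided that $X$ is not c.c.c., some point of $X$ has countable
character, and all orbits of the autohomeomorphism group of $X$ are dense.
We give a short proof of this theorem and of the $\pi$-base criterion behind
it. The recursive construction in the earlier proofs is replaced by a single
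shift.

We also simplify their linearly ordered examples. In particular, the space of
weight $\aleph_1$ that is not a continuous image of any countable
lexicographic power of $2$ is obtained without a coherent tree, a
back-and-forth argument or a transfinite induction on clopen sets.
\end{abstract}

\maketitle

\section{Introduction}
One calls a Boolean algebra $B$ {\em homogeneous} when all its relative
algebras $B\restriction a$, $a\neq 0$, are isomorphic. For the algebra
$\Clop(X)$ of clopen subsets of a Boolean space $X$, this says that each
nonempty clopen set is homeomorphic to $X$. The space $X$ itself is called
{\em homogeneous} when its group $\Aut(X)$ of autohomeomorphisms acts
transitively.

For first countable $X$, the homogeneity of the algebra implies that of the
space. An example of van Douwen \cite{vandouwen} refutes the converse, but
Motorov \cite{motorov} announced that the converse holds for spaces of
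uncountable cellularity. Geschke and Shelah \cite[Theorem 2.5]{gs} proved
this in the following stronger form.

\begin{thm}\label{main}
Suppose that a Boolean algebra $B$ is not c.c.c., that some ultrafilter of $B$
is countably generated, and that each nonzero element of $B$ has finitely
many automorphic images with join $1$. Then $B$ is homogeneous.
\end{thm}

Their proof has two steps. A counting argument shows that the clopen copies
of the Stone space $X$ form a $\pi$-base of $X$. Then a criterion
\cite[Lemma 2.2]{gs}, which is the other homogeneity theorem of their paper,
turns this $\pi$-base into homeomorphisms. To prove the criterion, they cut a
clopen set into infinitely many pieces, split each piece according to what
was left over from the previous one, and reassemble the parts into the
one-point compactification of $\omega\times X$. There are related criteria
of Terada and of Matveev \cite{matveev}, and Matveev's implies that of
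\cite{gs}. We know these through Medini \cite[Appendix A]{medini}, who proves
both by a back-and-forth recursion, again passing remainders from each stage
to the next.

We show that no remainders have to be handled. To map $X$ onto a clopen set
$A$, it is enough to move $X\setminus A$ along a convergent sequence of copies
of itself inside $A$ and to leave all other points where they are. The copies
are chosen independently of each other, so there is no recursion, no
intermediate space, and no need for a dense set of points of countable
character. The device is that of Hilbert's hotel and of the Cantor--Bernstein
theorem. For a related absorption lemma about end spaces of surfaces, see Mann
and Rafi \cite[Lemma 4.18]{mannrafi}. The counting argument we use is the one
of \cite{gs}, with their lemma on cellularity reduced to the case that is
needed. Section 2 contains the entire proof and quotes no earlier result
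beyond Stone duality.

The longest argument in \cite{gs} produces a first countable, linearly
ordered, homogeneous Boolean space of weight $\aleph_1$ which is not
c.c.c.~and not a continuous image of any lexicographically ordered space
$2^\gamma$, $\gamma<\omega_1$. A coherent Aronszajn tree is ordered so that,
by a back-and-forth argument, it is isomorphic to all its nonempty open
intervals. An induction on the depth of clopen sets then excludes Aronszajn
trees from $\Clop(2^\gamma)$. In Section 3 we replace the first part by taking
finite sequences from a linear order that need not have any symmetry, and the
second by listing the endpoints of a clopen set. Examples of the other two
kinds considered in \cite{gs} are obtained along the way, without elementary
submodels. Lexicographically ordered trees are a familiar source of
homogeneous ordered spaces (see, e.g., \cite{akin}).

\section{Proving the homogeneity theorems}
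Let $X$ be a Boolean space. A {\em copy} of a clopen set $C\subseteq X$ is a
clopen subset of $X$ homeomorphic to $C$. Note that a copy of $X$ includes a
copy of every clopen set. The following lemma implies \cite[Lemma 2.2]{gs},
where the nonisolated points of countable character are assumed to be dense.

\begin{lemma}\label{shift}
Suppose that the Boolean space $X$ has a nonisolated point of countable
character and that every nonempty open set includes a copy of $X$. Then
$\Clop(X)$ is homogeneous.
\end{lemma}

\begin{proof}
Let $A\subseteq X$ be clopen and nonempty. Since $A$ includes a copy of $X$,
it contains a nonisolated point $x$ of countable character. Fix a clopen
neighborhood base $A=V_1\supsetneq V_2\supsetneq\cdots$ of $x$. Put
$C_0:=X\setminus A$, and for each $n\geq1$ choose a copy
$C_n\subseteq V_n\setminus V_{n+1}$ of $C_0$. Let $h$ act by homeomorphisms
\[C_0\longrightarrow C_1\longrightarrow C_2\longrightarrow\cdots\]
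and fix all other points of $X$. Then $h$ is a bijection from $X$ onto $A$.
It is continuous on each of the clopen sets $C_n$ and
$V_n\setminus(V_{n+1}\cup C_n)$, and these cover $X\setminus\{x\}$. It is
continuous at $x$ because $h(x)=x$ and $h[V_n]\subseteq V_n$ for all $n\geq1$.
By compactness, $h$ is a homeomorphism.
\end{proof}

A {\em translate} of a set is its image under a member of $\Aut(X)$. To say
that all $\Aut(X)$-orbits are dense is to say that the translates of any
nonempty open set cover $X$, and then finitely many of them do. So the
next theorem is the Stone dual of Theorem \ref{main}.

\begin{thm}\label{maintop}
Suppose that the Boolean space $X$ is not c.c.c., that some $x\in X$ has
countable character, and that all $\Aut(X)$-orbits are dense. Then $\Clop(X)$
is homogeneous.
\end{thm}

\begin{proof}
Let $O\subseteq X$ be open and nonempty. Finitely many translates of $O$ cover
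$X$, so $O$ is not c.c.c. In particular, $X$ has no isolated points. By Lemma
\ref{shift}, we only have to find a copy of $X$ in $O$.

Let $(U_n)_{n\in\omega}$ be a clopen neighborhood base of $x$. As the orbit of
$x$ is dense, every nonempty open set includes a translate of some $U_n$.
Applying this to uncountably many disjoint nonempty open subsets of $O$, we
find pairwise disjoint translates $W_0,W_1,\ldots\subseteq O$ of a single
$U_n$. Finitely many translates of $U_n$ cover $X$, and we can write them as
$g_0[W_0],\dots,g_m[W_m]$ with $g_i\in\Aut(X)$. Send $y\in X$ to
$g_i^{-1}(y)$, where $i$ is least with $y\in g_i[W_i]$. This is a
homeomorphism from $X$ onto a clopen subset of $O$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Linearly ordered examples}
A linear order is {\em short} if it has no strictly monotone sequence of
length $\omega_1$. For a linear order $L$ with a least element, the {\em
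interval algebra} $B(L)$ consists of the finite unions of {\em half-open
intervals} $[s,t)$, where $s<t$ in $L\cup\{\infty\}$. Its Stone space
$\Ult(B(L))$ is the set of nonempty initial segments of $L$, with the order
topology given by inclusion. The ultrafilter corresponding to a segment $I$
is generated by the intervals $[s,t)$ with $s\in I$ and $t\notin I$ (see
\cite[\S15]{handbook}).

\begin{lemma}\label{interval}
Let $L$ be an infinite short linear order with a least element. Suppose that
every half-open interval includes a half-open interval isomorphic to $L$. Then
$X:=\Ult(B(L))$ is first countable, homogeneous and of weight $|L|$.
\end{lemma}

\begin{proof}
The weight of $X$ is $|B(L)|=|L|$. By shortness, each initial segment has a
countable cofinal subset and its complement has a countable coinitial subset.
Hence $X$ is first countable. Being infinite and compact, it has a nonisolated
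point. If $[s,t)\cong L$, then $B(L)\restriction[s,t)\cong B(L)$. So $B(L)$ is
homogeneous by Lemma \ref{shift}, and no point of $X$ is isolated.

We finish with a standard argument, credited in \cite{gs} to Motorov and
Koppelberg. For any $x\in X$, a clopen neighborhood base
$X=V_0\supsetneq V_1\supsetneq\cdots$ of $x$ partitions $X\setminus\{x\}$ into
the copies $V_n\setminus V_{n+1}$ of $X$. Thus $X$ is the one-point
compactification of $\omega\times X$, with $x$ as the point at infinity. As
$x$ is arbitrary, $X$ is homogeneous.
\end{proof}

Sequences with values in a linear order will be compared lexicographically,
with each sequence preceding its proper extensions. The extensions of a given
sequence then form a convex set.

\begin{lemma}\label{words}
For every infinite short linear order $M$ there is a first countable, linearly
ordered, homogeneous Boolean space $X_M$ of weight and cellularity $|M|$ such
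that $\Clop(X_M)$ includes a chain isomorphic to $M$.
\end{lemma}

\begin{proof}
The lexicographic product $D:=M\times\mathbb Z$ has no least element, and each
$d\in D$ has an immediate successor $d^+$. Let $L:=D^{<\omega}$, whose least
element is the empty sequence, and let $X_M:=\Ult(B(L))$.

In a monotone $\omega_1$-sequence in $L$, uncountably many terms lie in the
same power $(M\times\mathbb Z)^n$. Since $M$ and $\mathbb Z$ are short, the
$2n$ coordinates of these terms become constant, one after the other. So $L$
is short.

For $s\in L$ and $d\in D$, the interval $[s\frow d,s\frow d^+)$ consists of
the extensions of $s\frow d$ and is therefore isomorphic to $L$. Every
half-open interval $[s,t)$ includes one of these intervals: take
$d<t(\dom(s))$ if $t$ extends $s$, and any $d$ otherwise. Hence Lemma
\ref{interval} applies, and the weight of $X_M$ is $|L|=|M|$.

Finally, the $|M|$ intervals $[\langle d\rangle,\langle d^+\rangle)$ are
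pairwise disjoint, and the intervals $[\emptyset,\langle d\rangle)$ with
$d\in M\times\{0\}$ form a chain isomorphic to $M$.
\end{proof}

\begin{corollary}\label{realexamples}
For $\aleph_0\leq\kappa\leq2^{\aleph_0}$, the first countable, linearly
ordered, homogeneous Boolean spaces of weight $\kappa$ include a separable
space and a space of cellularity $\kappa$.
\end{corollary}

\begin{proof}
Let $F$ be a subfield of $\mathbb R$ of size $\kappa$. The order
$L:=F\cap[0,1)$ is isomorphic to each of its half-open intervals by an affine
map, so Lemma \ref{interval} applies. The space $\Ult(B(L))$ is separable
because each nonempty member of $B(L)$ contains a rational number. For the
second space take $X_F$.
\end{proof}

For the last example we apply Lemma \ref{words} to an Aronszajn line, that is,
to an order as in the next lemma. The lemma is classical (see
\cite{todorcevic}), and we include the usual proof.

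\begin{lemma}\label{line}
There is a short linear order $T$ of size $\aleph_1$ no uncountable subset of
which embeds into $\mathbb R$.
\end{lemma}

\begin{proof}
Take any Aronszajn tree $T\subseteq\omega^{<\omega_1}$
\cite[Chapter II, \S5]{kunen}. That is, $T$ is closed under initial segments,
each level $T\cap\omega^\alpha$, $\alpha<\omega_1$, is countable and nonempty,
and $T$ has no uncountable $\subseteq$-chain. Order $T$ lexicographically. For
each $\alpha<\omega_1$, the countably many convex sets
$T_s:=\{t\in T:s\subseteq t\}$, $s\in T\cap\omega^\alpha$, cover all but
countably many points of $T$.

A strictly monotone $\omega_1$-sequence would therefore have, for each
$\alpha$, uncountably many terms in some $T_{s_\alpha}$ with
$s_\alpha\in T\cap\omega^\alpha$. By convexity it would eventually stay in
$T_{s_\alpha}$. The $s_\alpha$ would then form an uncountable
$\subseteq$-chain. So $T$ is short.

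Suppose that an uncountable $Z\subseteq T$ embeds into $\mathbb R$. Then some
countable $Q\subseteq Z$ meets every nonempty open interval of $Z$. Choose
$\alpha<\omega_1$ above the lengths of all members of $Q$. Some $T_s$ with
$s\in T\cap\omega^\alpha$ contains three points of $Z$, and hence, by
convexity, a point of $Q$. This contradicts the choice of $\alpha$.
\end{proof}

The first half of the next proof uses the endpoint representation that is
customary for interval algebras \cite[\S15]{handbook}. The second half is the
known fact that $2^\delta$ includes no Aronszajn line if $\delta$ is countable.

\begin{lemma}\label{chains}
Let $\gamma<\omega_1$ and give $2^\gamma$ the lexicographic order topology.
Every uncountable chain in $\Clop(2^\gamma)$ has an uncountable subchain that
embeds into $\mathbb R$.
\end{lemma}

\begin{proof}
By compactness, a clopen set $C$ has finitely many maximal convex subsets
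$[x_1,y_1]<\dots<[x_n,y_n]$. We may assume that $n$ is the same for all
members of the chain. Let $\bar x$ arise from $x$ by exchanging $0$ and $1$,
an operation which reverses the order. With $\delta:=\gamma\cdot2n$, put
\[e(C):=\bar x_1\frow y_1\frow\cdots\frow\bar x_n\frow y_n\in2^\delta.\]
Let $C\subsetneq C'$ be in the chain, and consider the first endpoint at which
they differ. If it is $x_i$, then $x_i'<x_i$, since $x_i$ lies in $C'$ but not
in the first $i-1$ intervals of $C'$. If it is $y_i$, then $y_i<y_i'$, since
$[x_i',y_i]=[x_i,y_i]\subseteq C'$. In both cases $e(C)<e(C')$. So the chain
is isomorphic to some $Z\subseteq2^\delta$.

Let $\alpha\leq\delta$ be least such that $\{z\restriction\alpha:z\in Z\}$ is
uncountable, and shrink $Z$ to an uncountable set whose members have distinct
restrictions to $\alpha$. There are only countably many sequences of the form
$(z\restriction\beta)\frow\langle1,0,0,\dots\rangle\in2^\delta$ with $z\in Z$
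and $\beta<\alpha$. List them as $q_k$, $k\in\omega$. Any $z<z'$ in $Z$ first
differ below $\alpha$, so $z<q_k\leq z'$ for some $k$. Hence
$z\mapsto\sum\{2^{-k}:q_k\leq z\}$ embeds $Z$ into $\mathbb R$.
\end{proof}

\begin{thm}\label{aronszajn}
Some first countable, linearly ordered, homogeneous Boolean space of weight
and cellularity $\aleph_1$ is not a continuous image of any lexicographically
ordered space $2^\gamma$ with $\gamma<\omega_1$.
\end{thm}

\begin{proof}
Take $X_T$, with $T$ as in Lemma \ref{line}. A continuous map from $2^\gamma$
onto $X_T$ would embed $\Clop(X_T)$, and with it a chain isomorphic to $T$,
into $\Clop(2^\gamma)$. Lemma \ref{chains} rules this out.
\end{proof}

It follows that $X_T$ is not a continuous image of any of the spaces built in
Corollary \ref{realexamples} either, since each of them is a continuous image
of some $2^\gamma$, $\gamma<\omega_1$. Indeed, if $L\subseteq2^\delta$ has a
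least element, then the clopen sets $\{w\in2^{\delta+1}:w\geq s\frow1\}$,
$s\in L\setminus\{\min L\}$, generate an algebra isomorphic to $B(L)$. The
order $F\cap[0,1)$ embeds into $2^\omega$. To embed
$(F\times\mathbb Z)^{<\omega}$ into $2^{\omega\cdot\omega}$, embed
$F\times\mathbb Z$ into the set of nonzero elements of $2^{\omega+\omega}$,
concatenate the images of the terms of a finite sequence, and pad with zeros.

\end{document}
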